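\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\newcommand{\de}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\oD}{\overline{\mathbb D}}
\newcommand{\B}{\mathbb B}
\newcommand{\Hr}{\mathbb H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\widetilde{\rho}}
\def\v{\varphi}
\def\Re{{\sf Re}\,}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\begin{document}

\title[Poisson kernel and infinitesimal generators]{The pluricomplex Poisson kernel, semicompleteness and boundary expansions of infinitesimal generators in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

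\begin{abstract}
We prove that a holomorphic vector field on a bounded convex domain generates a semigroup with a boundary regular fixed point at a given point of finite type if and only if it satisfies one differential inequality involving the pluricomplex Poisson kernel. No boundary regularity of the vector field is required. In strongly convex domains we also show that a bound along one non-tangential sequence determines the non-tangential asymptotics of an infinitesimal generator, and we characterize boundary regular fixed points by means of a single sequence.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A holomorphic vector field $F:D\to\C^n$ on a domain $D\subset\C^n$ is an {\sl infinitesimal generator} if it is {\sl semicomplete}, that is, if the solutions of $\gamma'=F(\gamma)$ exist for all positive times. Its flow $(\Phi_t)$ is then a continuous semigroup of holomorphic self-maps of $D$.

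Berkson and Porta \cite{BP} showed that the infinitesimal generators of the unit disc $\D$ are the functions $(\zeta-\tau)(\overline\tau\zeta-1)P(\zeta)$, with $\tau\in\oD$ and $\Re P\geq0$. For $|\tau|=1$, this form means that the negative Poisson kernel with pole $\tau$ does not increase along the vector field. Thus one inequality forces semicompleteness, although horocycles are not relatively compact.

Bracci, Contreras and D\'iaz-Madrigal \cite{BCD} carried this to strongly convex domains, using the pluricomplex Poisson kernel $u_{D,p}$ of Bracci and Patrizio \cite{BPa}. We write BRFP for {\sl boundary regular fixed point}, and $\alpha_t(p)$ for the boundary dilatation coefficient of $\Phi_t$ at $p$. For a complex geodesic $\v:\D\to D$ with Lempert left inverse $\tr_\v$ we set
\[
f_\v(\zeta):=d(\tr_\v)_{\v(\zeta)}\cdot F(\v(\zeta)),\qquad A(\v,p):=\angle\lim_{\zeta\to1}\frac{f_\v(\zeta)}{\zeta-1},
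\]
the latter when $\v(1)=p$ and the limit exists. The definitions are recalled in Section one. The following is contained in \cite[Theorems 0.2, 0.4 and 3.11]{BCD}.

\begin{Thm}[Bracci, Contreras, D\'iaz-Madrigal]\label{old}
Let $D$ be a bounded strongly convex domain with $C^3$ boundary, let $p\in\de D$ and let $F:D\to\C^n$ be holomorphic.
\begin{enumerate}
\item Assume that $dF$ has a limit at $p$ within each horosphere centered at $p$. Then $F$ generates a semigroup with a BRFP at $p$ and $\alpha_t(p)\leq1$ if and only if $du_{D,p}\cdot F\leq0$.
\item Assume that $F$ is an infinitesimal generator. Then $p$ is a BRFP if and only if there is $C>0$ such that $\limsup_{r\to1}|f_\v(r)|/(1-r)\leq C$ for all complex geodesics with $\v(1)=p$. In this case $\alpha_t(p)=e^{\beta t}$, with $\beta=\sup_\v A(\v,p)$.
\end{enumerate}
\end{Thm}

The regularity hypothesis in (1) is not needed in the disc, and a generator need not even be continuous at a BRFP. As far as we know, it has not been removed in any higher dimension, even for the unit ball $\B^n$. There, an earlier result \cite{AERS} assumes holomorphic extension through the boundary, and the later version of Bracci and Shoikhet \cite{BS}, which allows any dilatation, keeps the $C^1$ hypothesis.

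Our first main result removes it. It also dispenses with strong convexity, and with every assumption on $\de D$ away from $p$ other than convexity. In this generality the kernel was introduced by Arosio and Fiacchi \cite{AF}; see also \cite{ABF}.

\begin{Thm}\label{main1}
Let $D\subset\C^n$ be a bounded convex domain and let $p\in\de D$ be a point of locally finite type, for instance a $C^2$ strongly convex point. Let $F:D\to\C^n$ be holomorphic and $\beta\in\R$. The following are equivalent:
\begin{enumerate}
\item $F$ is the infinitesimal generator of a semigroup having a BRFP at $p$, with $\alpha_t(p)\leq e^{\beta t}$ for all $t\geq0$.
\item $d(u_{D,p})_z\cdot F(z)+\beta u_{D,p}(z)\leq0$ for almost every $z\in D$.
\end{enumerate}
\end{Thm}

The kernel is locally Lipschitz, so (2) makes sense. In the setting of Theorem \ref{old} it is $C^1$, and (2) then holds at every point. Theorem \ref{main1} fails at the Levi-flat points of the bidisc (Example \ref{bidisc}). Its proof uses the complex geodesics of the {\sl horospheres}. If such a geodesic stays away from $p$, the flow exists on it for a uniform time and the Schwarz--Pick lemma applies. If it does not, we show that it approximates a complex geodesic of $D$ ending at $p$, and there the one-dimensional argument applies.

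We next turn to part (2) of Theorem \ref{old}, which requires a uniform bound on all the geodesics through $p$. In $\B^n$, Elin, Reich and Shoikhet \cite{ERS} showed that the radius suffices if $F$ has radial limit $0$ at $p$. By \cite[Examples 4.2 and 4.3]{BCD}, this vanishing is not necessary for a BRFP, and it cannot be dropped from their theorem. Julia--Wolff--Carath\'eodory theorems for generators of $\B^n$ were obtained in \cite{BS} and by Abate and Raissy \cite{AR}. They assume bounds in Kor\'anyi regions which may fail at a BRFP.

We obtain the non-tangential behavior of $F$ with no such assumption. Let $D$ be strongly convex, and let $\nu_p$ be the outer unit normal at $p$. Local holomorphic coordinates $z=(z_1,z_T)\in\C\times\C^{n-1}$ centered at $p$ are called {\sl normal} if $D$ is given near $p$ by $\varrho>0$, where $\varrho$ is of class $C^3$ and, for some $c\in\R$,
\begin{equation}\label{normal}
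\varrho(z)=2\Re z_1-c|z_1|^2-\|z_T\|^2+O(\|z\|^3).
\end{equation}
In such coordinates we write $F=(F_1,F_T)$. A complex geodesic with $\v(1)=p$ has $\v'(1)=-\lambda(1,v)$ with $\lambda>0$, and we call $v\in\C^{n-1}$ its {\sl slope}.

\begin{Thm}\label{main2}
Let $D\subset\C^n$, $n\geq2$, be a bounded strongly convex domain with $C^3$ boundary, let $p\in\de D$ and let $F$ be an infinitesimal generator on $D$. The following are equivalent:
\begin{enumerate}
\item $\liminf_{r\to1}|f_\v(r)|/(1-r)<\infty$ for one complex geodesic with $\v(1)=p$.
\item $\la F(w_k),\nu_p\ra=O(\|w_k-p\|)$ for one sequence $w_k\to p$ converging non-tangentially.
\item In normal coordinates, there are $a\in\R$, $b\in\C^{n-1}$ and a positive semidefinite Hermitian matrix $M$ such that, as $z\to p$ non-tangentially,
\begin{equation}\label{expansion}
F_1(z)=az_1+\la z_T,b\ra+o(\|z\|),\qquad F_T(z)=b-\frac{Mz_T}{z_1}+o(1).
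\end{equation}
\end{enumerate}
Moreover, if these conditions hold, every complex geodesic with $\v(1)=p$ and slope $v$ satisfies
\begin{equation}\label{quadratic}
A(\v,p)=a+2\Re\la v,b\ra-\la Mv,v\ra.
\end{equation}
\end{Thm}

It follows that the condition of \cite{ERS} becomes necessary as well as sufficient once the direction of approach is left free.

\begin{Thm}\label{main3}
Let $D$, $p$ and $F$ be as in Theorem \ref{main2}. The following are equivalent:
\begin{enumerate}
\item $p$ is a BRFP for the semigroup generated by $F$.
\item There is a sequence $w_k\to p$, converging non-tangentially, such that $F(w_k)\to0$ and $\la F(w_k),\nu_p\ra=O(\|w_k-p\|)$.
\item The expansion \eqref{expansion} holds and $b$ lies in the range of $M$.
\end{enumerate}
Moreover, in this case $\alpha_t(p)=e^{\beta t}$, where, for every sequence as in {\rm(2)},
\[
\beta=\lim_{k\to\infty}\frac{\la F(w_k),\nu_p\ra}{\la w_k-p,\nu_p\ra}=\max_\v A(\v,p).
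\]
The maximum is attained exactly at the geodesics for which $F(\v(r))\to0$ as $r\to1$.
\end{Thm}

In the ball every triple $(a,b,M)$ occurs, and cones cannot be replaced by Kor\'anyi regions (Example \ref{model}).

Section one collects the tools we need. Section two studies the complex geodesics of horospheres, and Section three contains the proof of Theorem \ref{main1}. Theorems \ref{main2} and \ref{main3} are proved in Section four. In Section five we specialize to the ball and settle the case of the exponent $1/2$ in the Julia--Wolff--Carath\'eodory theorem for generators, which \cite{AR} obtains only under an additional H\"older condition.

\section{Preliminary results on convex domains}

Throughout, $D\subset\C^n$ is a bounded convex domain, $z_0\in D$ is a base point, $\delta_D$ is the Euclidean distance from $\de D$, and $\Hr=\{\Re\xi>0\}$. The letters $C,c$ denote positive constants that may change from line to line.

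\subsection{The Kobayashi distance}
We denote the Kobayashi distance and metric by $k_D$ and $\kappa_D$, with $k_\D(0,r)=\tanh^{-1}r$. The following facts can be found in \cite{Le} and \cite[Chapters 2.3 and 2.6]{Ab}. The distance $k_D$ is locally Lipschitz, and its balls are convex and relatively compact. Any two points lie on a {\sl complex geodesic}, that is, on a holomorphic isometry $\psi$ from $\D$ (or $\Hr$) into $D$. Every complex geodesic has a holomorphic left inverse. By a {\sl geodesic segment} we mean an arc of a curve $s\mapsto\psi(\tanh s)$.

If $\ell$ is a complex affine function with $\Re\ell>0$ on $D$, comparison with $\Hr$ gives
\begin{equation}\label{half}
k_D(x,y)\geq\tfrac12\log|\ell(x)/\ell(y)|.
\end{equation}
Taking for $\ell$ a supporting function at a boundary point nearest to $y$, we get
\begin{equation}\label{lower}
k_D(x,y)\geq\tfrac12\log\big(\delta_D(x)/\delta_D(y)\big).
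\end{equation}
The function $\delta_D$ is concave and $\kappa_D(x;X)\leq\|X\|/\delta_D(x)$. Integrating along the Euclidean segment from $z$ to $x$ yields
\begin{equation}\label{upper}
\delta_D(x)\leq Ce^{-k_D(z,x)/C},
\end{equation}
where $C$ depends only on a lower bound for $\delta_D(z)$ and an upper bound for the diameter of $D$.

We say that a holomorphic function $f:\D\to\C$ is {\sl dissipative} if
\begin{equation}\label{diss}
d(k_\D)_{(\zeta,\eta)}\cdot(f(\zeta),f(\eta))\leq0\qquad\text{for all }\zeta\neq\eta.
\end{equation}
This property passes to locally uniform limits. By the Schwarz--Pick lemma, it holds whenever $f=\de_tg_t|_{t=0^+}$ for a family of holomorphic self-maps $g_t$ of $\D$ with $g_0={\sf id}$.

\begin{Lem}\label{lip}
Let $X$ be a smooth vector field and $g$ a locally Lipschitz function on an open subset of $\R^d$, and let $\mu\in\R$. Then $dg\cdot X\leq\mu$ almost everywhere if and only if $g(\gamma(t))-\mu t$ is non-increasing along every integral curve $\gamma$ of $X$.
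\end{Lem}

\begin{proof}
Monotonicity gives the inequality wherever $g$ is differentiable. Conversely, the local flow preserves null sets. By Fubini's theorem, for almost every initial point the Lipschitz function $g(\gamma(t))$ has derivative at most $\mu$ for almost every $t$. The remaining initial points are handled by continuity.
\end{proof}

\subsection{The pluricomplex Poisson kernel}
We isolate the properties of $p$ that the proof of Theorem \ref{main1} uses.

\begin{Def}
A point $p\in\de D$ is {\sl admissible} if:
\begin{itemize}
\item[(H1)] there is a Euclidean ball $B\subset D$ with $p\in\de B$;
\item[(H2)] there are a ball $U$ centered at $p$ and $m\geq1$ such that $\|X\|\leq C\delta_D(z)^{1/m}\kappa_D(z;X)$ for $z\in D\cap U$ and $X\in\C^n$;
\item[(H3)] the limit $h(z):=\lim_{w\to p}[k_D(z,w)-k_D(z_0,w)]$ exists for all $z\in D$.
\end{itemize}
\end{Def}

The point $p$ has {\sl locally finite type} if, for some $m\geq2$, the boundary is of class $C^m$ and of line type at most $m$ near $p$. Such points are admissible. Indeed, (H1) is clear. Next, a complex affine disc in $D$ centered at a point $z$ near $p$ has radius at most $C\delta_D(z)^{1/m}$ (see \cite{Z}), and this gives (H2) by the standard lower estimate for $\kappa_D$ in convex domains. Finally, (H3) is \cite[Theorem 2.6.47]{Ab} for strongly convex domains with $C^3$ boundary. It is proved in \cite{AFGG} for convex domains of finite type, and in \cite{AF} at points of locally finite type.

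For an admissible point, the {\sl pluricomplex Poisson kernel} and the {\sl horospheres} are
\[
u=u_{D,p}:=-e^{-2h},\qquad E_R:=\{u<-1/R\}\quad(R>0).
\]
Up to a positive factor, $u$ is the kernel of \cite{BPa} and \cite{AF}. The function $h$ is $1$-Lipschitz for $k_D$, and the limit in (H3) is locally uniform. Since Kobayashi balls are convex, the $E_R$ are convex domains, and they exhaust $D$.

The point $p$ is a {\sl BRFP} for a holomorphic self-map $f$ if $u\circ f\leq\alpha^{-1}u$ for some $\alpha\in(0,\infty)$. The least such $\alpha$ is the {\sl boundary dilatation coefficient}. By Julia's lemma this agrees with the usual definition; see \cite[Section 2]{BCD} and \cite{AF}. A BRFP of a semigroup is a BRFP of each of its elements.

\begin{Lem}\label{kernel}
Let $p$ be admissible.
\begin{enumerate}
\item There is $N>0$ such that $|u(z)|\,\|z-p\|^N\leq C\delta_D(z)$ for all $z\in D$. In particular, $\overline{E_R}\subset D\cup\{p\}$.
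\item Let $\v:\Hr\to D$ be a complex geodesic with $\v(\xi)\to p$ as $\R\ni\xi\to+\infty$, and let $\Pi:D\to\Hr$ be a left inverse. There is $c>0$ such that $|u|\leq c\,\Re\Pi$ on $D$, with equality on $\v(\Hr)$.
\item For each $x\in D$ there is a complex geodesic $\v:\Hr\to D$ with $|u(\v(\xi))|=\Re\xi$ and $\v(|u(x)|)=x$.
\item There is a Euclidean ball $B_0$ with $p\in\de B_0$ such that $B_0\subset E_R$ for all large $R$.
\end{enumerate}
\end{Lem}

\begin{proof}
(1) We use the length estimate underlying the visibility property (cf. \cite{BZ}). Let $\gamma$ be a geodesic segment in $D\cap U$, and let $\delta_D\circ\gamma$ attain its maximum $\eta$ at $s_0$. We have $|s-s_0|\leq k_D(z_0,\gamma(s))+k_D(z_0,\gamma(s_0))$. Hence \eqref{upper} gives
\[
\delta_D(\gamma(s))\leq\min\{\eta,Ce^{-|s-s_0|/C}\}\leq C\eta^{1/2}e^{-|s-s_0|/(2C)}.
\]
By (H2), the Euclidean length of $\gamma$ is at most $C\eta^{1/(2m)}$.

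Let $z\in D$ and let $w$ be close to $p$. A geodesic segment from $z$ to $w$ has a subarc in $U$ of Euclidean length at least $c\|z-p\|$. It therefore contains a point $y$ with $\delta_D(y)\geq c\|z-p\|^{2m}$, and
\[
k_D(z,w)-k_D(z_0,w)\geq k_D(z,y)-k_D(z_0,y)\geq k_D(z_0,z)-2k_D(z_0,y).
\]
By \eqref{lower} and \eqref{upper}, we obtain $2h(z)\geq-\log\delta_D(z)+N\log\|z-p\|-C$.

(2) Computing the limit in (H3) along $\v(\xi)$, we find
\[
h(z)-h(\v(1))\geq\lim_{\xi\to+\infty}[k_\Hr(\Pi(z),\xi)-k_\Hr(1,\xi)]=-\tfrac12\log\Re\Pi(z),
\]
with equality for $z\in\v(\Hr)$.

(3) Take $w_j\to p$ and complex geodesics with $\v_j(1)=x$ and $\v_j(\xi_j)=w_j$, where $\xi_j>1$. A subsequence converges to a complex geodesic $\v$. Since the limit in (H3) is locally uniform, $h(\v(\xi))-h(x)=-\frac12\log\Re\xi$. It remains to dilate the parameter.

(4) Take $p=0$ and let $B$ have center $re_1$, $r>0$. Then $\Re z_1>0$ on $D$. For $z\in B$ and small $t>0$,
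\[
k_D(z,te_1)-k_D(z_0,te_1)\leq k_B(z,te_1)-k_\Hr((z_0)_1,t)\leq k_B(z,te_1)-k_B(re_1,te_1)+C.
\]
So $h$ is bounded above on a horosphere of $B$ centered at $p$. The latter is an ellipsoid, and it contains a ball tangent to it at $p$.
\end{proof}

\subsection{Lempert's projection devices}\label{devices}
In this subsection $n\geq2$ and $D$ is strongly convex with $C^3$ boundary. We recall the following results of Lempert \cite{Le}, Chang, Hu and Lee \cite{CHL}, Huang \cite{H}, and Huang and Wang \cite[Theorem 1.1 and Sections 2, 3]{HW}.
\begin{itemize}
\item[(L1)] Each complex geodesic $\v:\D\to D$ has a distinguished left inverse $\tr_\v$, with affine fibers. Both $\v$ and its {\sl dual map} $\v^*(\zeta):=d(\tr_\v)_{\v(\zeta)}$ are $C^1$ on $\oD$, and $\v^*\cdot\v'=1$. For $|\zeta|=1$, the covector $\v^*(\zeta)$ annihilates the complex tangent space of $\de D$ at $\v(\zeta)$.
\item[(L2)] For $z\in D$ there is a unique complex geodesic $\v_z$ with $\v_z(0)=z$ and $\v_z(1)=p$. For some $\epsilon>0$, the complex geodesics with $\v(0)$ in a given compact subset of $D$ form a bounded subset of $C^{1,\epsilon}(\oD)$.
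\item[(L3)] For each $v\in\C^{n-1}$ there is a complex geodesic $\v^v$ with $\v^v(1)=p$ and slope $v$. These can be chosen so that $v\mapsto\v^v(0)$ is continuous.
\end{itemize}
The continuity in (L3) comes from the fact that the boundary spherical representation is a homeomorphism.

By (L2), the maps $z\mapsto\v_z$ and $v\mapsto\v^v$ are continuous with values in $C^1(\oD)$. If $r$ is a defining function of $D$, then $\v^*=\de r(\v)/(\de r(\v)\cdot\v')$ on $\de\D$. Hence convergence of geodesics in $C^1(\oD)$ implies uniform convergence of their dual maps.

Apply Lemma \ref{kernel}(2) to $\v_z$, with $\Pi=(1+\tr_{\v_z})/(1-\tr_{\v_z})$. At each point of differentiability we get
\begin{equation}\label{du}
du_z=2u(z)\,\Re\v_z^*(0).
\end{equation}
The right-hand side is continuous in $z$. Therefore $u$ is $C^1$, and \eqref{du} holds everywhere.

\section{Complex geodesics of horospheres}

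In this section $p$ is admissible. We make no smoothness or strict convexity assumption on the horospheres. We first compare horospheres with close radii.

\begin{Lem}\label{homothety}
Suppose that $z_0=0$. There are numbers $\eta_R>0$, with $\eta_R\to0$ as $R\to\infty$, such that
\[
E_{Re^s}\subset(1+\eta_Rs)E_R\qquad(R>1,\ s\geq0).
\]
\end{Lem}

\begin{proof}
Since the $E_R$ exhaust $D$, we can choose $\eta_R\to0$ with $\overline D\subset(1+\eta_R)E_R$. Let $s>0$ and $x\in E_{Re^s}$. By Lemma \ref{kernel}(3), there is $y\in E_R$ with $k_D(x,y)=s/2$. Write $x=(1-\theta)y+\theta y_*$, with $y_*\in\de D$ and $0<\theta<1$. Applying \eqref{half} to a supporting function vanishing at $y_*$, we find $\theta\leq1-e^{-s}\leq s$. By convexity,
\[
x\in(1-\theta)E_R+\theta(1+\eta_R)E_R=(1+\theta\eta_R)E_R\subset(1+\eta_Rs)E_R.\qedhere
\]
\end{proof}

The next lemma is the main estimate. The constants may depend on $z$, but not on $R$.

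\begin{Lem}\label{estimate}
Let $z\in D$ and let $R$ be large. Let $\gamma:[0,T]\to E_R$ be a geodesic segment of $E_R$ with $\gamma(0)=z$ and $\|\gamma(T)-p\|=R^{-4}$. Then
\[
\delta_D(\gamma(s))\leq CR^{-2}+R^Ce^{-2s}\qquad(0\leq s\leq T).
\]
\end{Lem}

\begin{proof}
Set $E=E_R$, $x=\gamma(T)$ and $d=\delta_E(x)$. Note that $d\leq R^{-4}$, because $p\notin E$. We first prove that
\begin{equation}\label{time}
d\,e^{2T}\leq R^C.
\end{equation}
Let $\v$ be given by Lemma \ref{kernel}(3), so that $x=\v(\xi)$ with $\xi=|u(x)|>1/R$. Put $y=\v(\max\{\xi,2/R\})$.

Suppose that $\xi<2/R$. The map $\v$ sends the half-plane of points with real part greater than $1/R$ into $E$. Hence $k_E(x,y)\leq-\frac12\log(R\xi-1)$. On the other hand, $\v(1/R)\notin E$, and Cauchy's estimate gives $\|\v'\|\leq CR$ on $[1/R,\xi]$. Thus $d\leq C(R\xi-1)$, and
\[
k_E(x,y)\leq\tfrac12\log(C/d).
\]
This inequality is trivially true also when $\xi\geq2/R$, since then $y=x$.

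In both cases $k_D(x,y)\leq\frac12\log2$. By \eqref{lower} and Lemma \ref{kernel}(1),
\[
\delta_D(y)\geq\tfrac12\delta_D(x)\geq cR^{-1-4N}.
\]
Since $|u(y)|\geq2/R$, the horosphere $E$ contains the $k_D$-ball of center $y$ and radius $\frac12\log2$. Hence $\delta_E(y)\geq\delta_D(y)/3$. Now \eqref{upper}, applied to $E$, gives $k_E(z,y)\leq C\log R$. As $T=k_E(z,x)\leq k_E(z,y)+k_E(y,x)$, we obtain \eqref{time}.

Choose coordinates in which $p=0$ and the ball $B_0$ of Lemma \ref{kernel}(4) has center $r_0e_1$, $r_0>0$. Then $\Re w_1>0$ on $D$. Let $x_*\in\de E$ be a point nearest to $x$, and put
\[
e=(x-x_*)/d,\qquad\ell(w)=\la w-x_*,e\ra.
\]
Then $\Re\ell>0$ on $E$ and $\ell(x)=d$. We have $k_E(\gamma(s),x)=T-s$. By \eqref{half} for $E$ and by \eqref{time},
\[
|\ell(\gamma(s))|\leq d\,e^{2(T-s)}\leq R^Ce^{-2s}.
\]
Since $B_0\subset E$, we have $\Re\ell(r_0e_1)\geq r_0$. Together with $\|x_*\|\leq2R^{-4}$, this gives $\Re\la e_1,e\ra\geq1-CR^{-4}$, that is, $\|e-e_1\|\leq CR^{-2}$. Hence $|\ell(w)-w_1|\leq CR^{-2}$ on $D$. The lemma follows because $\delta_D(w)\leq\Re w_1$.
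\end{proof}

\begin{Pro}\label{landing}
Let $z\in D$ and $R_j\to\infty$. Let $\psi_j:\D\to E_{R_j}$ be complex geodesics of $E_{R_j}$ with $\psi_j(0)=z$ and $p\in\overline{\psi_j(\D)}$. After composing each $\psi_j$ with a suitable rotation of $\D$, every locally uniform limit $\psi$ of a subsequence satisfies $\lim_{r\to1^-}\psi(r)=p$.
\end{Pro}

\begin{proof}
For large $j$, the connected set $\psi_j(\D)$ contains a point at distance $R_j^{-4}$ from $p$. After a rotation this point is $\gamma_j(T_j)$, where $\gamma_j(s)=\psi_j(\tanh s)$ and $T_j>0$. Note that $T_j\geq k_D(z,\gamma_j(T_j))\to\infty$. Put
\[
S_j=\min\{T_j,\,C_1\log R_j\},
\]
with $C_1$ so large that the bound of Lemma \ref{estimate} is $O(R^{-2})$ at $s=C_1\log R$. Then $S_j\to\infty$.

We claim that $\gamma_j(S_j)\to p$. This is clear for those $j$ with $S_j=T_j$. For the others, $\delta_D(\gamma_j(S_j))\leq CR_j^{-2}$ while $|u(\gamma_j(S_j))|>1/R_j$. So Lemma \ref{kernel}(1) gives $\|\gamma_j(S_j)-p\|^N\leq C/R_j$.

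A point $w\in\de E_R\setminus\{p\}$ satisfies $k_D(z_0,w)\geq h(w)=\frac12\log R$. By \eqref{upper}, $\delta_D\leq CR^{-1/C}$ on $\de E_R$. Applying \eqref{upper} to $E_{R_j}$ as well, we get, for $0\leq s\leq S_j$,
\[
\delta_D(\gamma_j(s))\leq\delta_{E_{R_j}}(\gamma_j(s))+CR_j^{-1/C}\leq Ce^{-s/C},
\]
where the last step uses $s\leq C_1\log R_j$. Since $\kappa_D\leq\kappa_{E_{R_j}}$, condition (H2) gives
\[
\|\gamma_j'(s)\|\leq Ce^{-s/C}\qquad\text{whenever }s\leq S_j\text{ and }\gamma_j(s)\in U.
\]
Choose $s_0$ so that the integral of this bound over $[s_0,\infty)$ is less than half the radius of $U$. Follow $\gamma_j$ backwards from $S_j$. For large $j$ it cannot leave $U$ before reaching $s_0$, and so
\[
\|\gamma_j(s)-\gamma_j(S_j)\|\leq Ce^{-s/C}\qquad(s_0\leq s\leq S_j).
\]
Letting $j\to\infty$, we obtain $\|\psi(\tanh s)-p\|\leq Ce^{-s/C}$ for all $s\geq s_0$.
\end{proof}

\section{The Berkson--Porta type characterization}

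Points of locally finite type are admissible, so Theorem \ref{main1} is contained in the following result.

\begin{Thm}\label{BPthm}
Let $D\subset\C^n$ be a bounded convex domain, let $p\in\de D$ be admissible, let $F:D\to\C^n$ be holomorphic and let $\beta\in\R$. Then $F$ generates a semigroup having a BRFP at $p$, with $\alpha_t(p)\leq e^{\beta t}$ for all $t\geq0$, if and only if
\begin{equation}\label{ineq}
du\cdot F+\beta u\leq0\quad\text{almost everywhere in }D.
\end{equation}
\end{Thm}

\begin{proof}
Let $\Phi_t$ be the local flow of $F$. Inequality \eqref{ineq} means that $dh\cdot F\leq\beta/2$ almost everywhere. By Lemma \ref{lip}, it is equivalent to
\begin{equation}\label{julia}
|u(\Phi_t(x))|\geq e^{-\beta t}|u(x)|\quad\text{whenever $t\geq0$ and $\Phi_t(x)$ is defined}.
\end{equation}
So we only have to show that \eqref{julia} implies semicompleteness. We may assume that $z_0=0$.

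Fix distinct points $z,w\in D$. We claim that there is a complex geodesic $\psi$ of $D$ through $z$ and $w$, with a left inverse $\pi$, such that
\[
f(\zeta):=d\pi_{\psi(\zeta)}\cdot F(\psi(\zeta))
\]
is dissipative.

Take an increasing sequence $R_j\to\infty$. Let $\psi_j$ be a complex geodesic of $E_{R_j}$ with $\psi_j(0)=z$ and $\psi_j(\omega_j)=w$, and let $\pi_j:E_{R_j}\to\D$ be a left inverse. Passing to a subsequence, we may assume that one of the following holds for all $j$:
\begin{itemize}
\item[I)] $p\notin\overline{\psi_j(\D)}$;
\item[II)] $p\in\overline{\psi_j(\D)}$.
\end{itemize}
In case II) we rotate the $\psi_j$ as in Proposition \ref{landing}. The numbers $|\omega_j|=\tanh k_{E_{R_j}}(z,w)$ are non-increasing. Along a further subsequence, therefore, $\omega_j\to\omega\in\D$, $\psi_j\to\psi$ and $\pi_j\to\pi$. Since $\psi(0)=z$ and $\pi(z)=0$, we have $\psi:\D\to D$ and $\pi:D\to\D$. Moreover $\pi\circ\psi={\sf id}$ and $\psi(\omega)=w$. Thus $\psi$ is a complex geodesic of $D$ through $z$ and $w$.

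Case I). By Lemma \ref{kernel}(1), $\overline{\psi_j(\D)}$ is a compact subset of $D$. Hence $\Phi_t$ is defined on it for all small $t\geq0$. Put $\beta^+=\max\{\beta,0\}$ and $\varepsilon_j=\beta^+\eta_{R_j}$. By \eqref{julia} and Lemma \ref{homothety},
\[
\Phi_t(\psi_j(\D))\subset E_{R_je^{\beta^+t}}\subset(1+\varepsilon_jt)E_{R_j}.
\]
So $\zeta\mapsto\pi_j\big(\Phi_t(\psi_j(\zeta))/(1+\varepsilon_jt)\big)$ is a self-map of $\D$, and it is the identity for $t=0$. Its derivative in $t$ at $0$ is
\[
d(\pi_j)_{\psi_j(\zeta)}\cdot\big(F(\psi_j(\zeta))-\varepsilon_j\psi_j(\zeta)\big).
\]
These functions are dissipative. Since $\varepsilon_j\to0$, they converge locally uniformly to $f$, which is therefore dissipative.

Case II). By Proposition \ref{landing}, $\psi(r)\to p$ as $r\to1$. The change of variable $\xi=(1+\zeta)/(1-\zeta)$ turns $\psi$, $\pi$ and $f$ into a geodesic $\v:\Hr\to D$, a left inverse $\Pi$, and the vector field $g=d\Pi_\v\cdot F(\v)$. By Lemma \ref{kernel}(2) and \eqref{julia}, for each $\xi\in\Hr$ and all small $t\geq0$,
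\[
\Re\Pi(\Phi_t(\v(\xi)))\geq e^{-\beta t}\Re\xi,
\]
with equality for $t=0$. Hence $\Re(g(\xi)+\beta\xi)\geq0$. It follows that the maps $\xi\mapsto e^{-\beta t}\xi+t(g(\xi)+\beta\xi)$ send $\Hr$ into itself. Their derivative in $t$ at $0$ is $g$, so $f$ is dissipative. This proves the claim.

Now suppose that $k_D$ is differentiable at $(z,w)$. We have $k_D(x,y)\geq k_\D(\pi(x),\pi(y))$ for all $x,y\in D$, with equality at $(z,w)$. The two sides then have the same differential there, and
\[
d(k_D)_{(z,w)}\cdot(F(z),F(w))=d(k_\D)_{(0,\omega)}\cdot(f(0),f(\omega))\leq0.
\]
This holds for almost every $(z,w)\in D\times D$. By Lemma \ref{lip}, $k_D(\Phi_t(z),\Phi_t(w))$ is non-increasing as long as both trajectories exist.

We conclude much as in \cite[Theorem 3.5]{BCD}. Suppose that the trajectory of $z$ has a finite maximal time $T$, and fix $s\in(0,T)$. For $0\leq t<T-s$,
\[
k_D(\Phi_t(z),\Phi_{t+s}(z))\leq k_D(z,\Phi_s(z)).
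\]
For these $t$ the points $\Phi_t(z)$ lie in a compact subset of $D$. Hence so do the points $\Phi_{t+s}(z)$, which contradicts the maximality of $T$.
\end{proof}

Conditions (H1) and (H3) alone are not enough.

\begin{Exa}\label{bidisc}
Let $D=\D^2$, $z_0=0$ and $p=(1,0)$. The boundary is real analytic and Levi-flat near $p$. Conditions (H1) and (H3) hold, and $u(z)=-(1-|z_1|^2)/|1-z_1|^2$. The constant vector field $F=(0,1)$ satisfies $du\cdot F=0$, but it is not semicomplete.
\end{Exa}

\begin{Rem}
A pluricomplex Poisson kernel also exists in strongly pseudoconvex domains \cite{BST}. Our proof uses the convexity of the horospheres, and we do not know whether Theorem \ref{main1} holds in that setting.
\end{Rem}

\section{Non-tangential behavior of infinitesimal generators}

In this section $D$, $p$ and $F$ are as in Theorem \ref{main2}. Normal coordinates always exist: one absorbs the holomorphic quadratic part of a defining function into $z_1$, and then completes the square in the Hermitian part. We fix such coordinates. If $x$ is the original variable, there is $\varkappa>0$ such that
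\begin{equation}\label{change}
z_1=\varkappa\la p-x,\nu_p\ra+O(\|z\|^2),\qquad F_1=-\varkappa\la F,\nu_p\ra+O(\|z\|\,\|F\|).
\end{equation}
Non-tangential approach means that $\|z\|\leq C\,\Re z_1$. Let $v(z)$ be the slope of $\v_z$, and set
\[
\sigma(z):=-\frac{du_z\cdot F(z)}{u(z)},\qquad\mu(z):=\frac{|F_1(z)|}{|z_1|}+\|F_T(z)\|,
\]
the latter for $z$ near $p$. By \eqref{du}, $\sigma(z)=-2\Re f_{\v_z}(0)$.

We begin with a one-dimensional fact, essentially contained in \cite[Section 4]{BCD}.

\begin{Lem}\label{onedim}
Let $\v$ be a complex geodesic with $\v(1)=p$, and suppose that $\sigma\leq C_0$ on $\v(\D)$. Then $A(\v,p)$ exists and equals $\sup_{\v(\D)}\sigma$. Moreover,
\[
\frac{|f_\v(\zeta)|}{|1-\zeta|}\leq2\big(|f_\v(0)|+|C_0|\big)\frac{|1-\zeta|}{1-|\zeta|}.
\]
\end{Lem}

\begin{proof}
Put $\xi=(1+\zeta)/(1-\zeta)$ and $g(\xi)=2f_\v(\zeta)/(1-\zeta)^2$. By Lemma \ref{kernel}(2), $\sigma(\v(\zeta))=-\Re g(\xi)/\Re\xi$. So $P(\xi)=g(\xi)+C_0\xi$ has non-negative real part. By the Julia--Wolff--Carath\'eodory theorem, $P(\xi)/\xi\to\inf(\Re P/\Re\xi)$ as $\xi\to\infty$ non-tangentially. This is the first assertion. The second follows from $|P(\xi)|\leq2|P(1)|/(1-|\zeta|)$.
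\end{proof}

Next we expand the dual maps near $p$.

\begin{Lem}\label{dual}
Let $\psi_k$ be complex geodesics converging in $C^1(\oD)$ to $\v$, where $\v(1)=p$ and $\v'(1)=-\lambda(1,v)$. Let $\D\ni\zeta_k\to1$, and put $\tau_k=\lambda(1-\zeta_k)$ and $q_k=\psi_k(1)$. If $q_k=O(\tau_k)$, then, in normal coordinates,
\begin{align*}
\psi_k(\zeta_k)&=q_k+\tau_k(1,v)+o(\tau_k),\\
\psi_k^*(\zeta_k)&=-\frac{1+o(1)}{\lambda}\Big(1,\ \tau_k\overline v-\overline{(q_k)_T}+o(\tau_k)\Big).
\end{align*}
\end{Lem}

\begin{proof}
The first formula follows from the convergence in $C^1$. For the second, recall that $\psi_k^*\to\v^*$ uniformly, and note that $\v^*(1)=(-1/\lambda,0)$. Hence, for large $k$, the maps $\theta_k=(\psi_k^*)_T/(\psi_k^*)_1$ are defined and uniformly bounded on a fixed neighborhood of $1$ in $\oD$, and they are holomorphic in its interior.

By (L1), on the circle we have $\theta_k=\Theta\circ\psi_k$, where $\Theta=(\de\varrho/\de z_T)/(\de\varrho/\de z_1)$. The map $\Theta$ is of class $C^2$, and \eqref{normal} gives
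\[
\Theta(z)=-\overline{z_T}+O(\|z\|^2).
\]
By (L2), the boundary values of the $\theta_k$ are bounded in $C^{1,\epsilon}$. By the local form of Privalov's theorem, the $\theta_k$ are bounded in $C^{1,\epsilon}$ on a smaller neighborhood of $1$ in $\oD$. Differentiating along the circle, we find
\[
i\theta_k'(1)=d\Theta_{q_k}(i\psi_k'(1))\longrightarrow-i\lambda\overline v.
\]
Therefore
\[
\theta_k(\zeta_k)=\Theta(q_k)+\theta_k'(1)(\zeta_k-1)+o(\tau_k)=-\overline{(q_k)_T}+\tau_k\overline v+o(\tau_k).\qedhere
\]
\end{proof}

In particular, if $\psi_k(1)=p$ for all $k$ and $w_k=\psi_k(\zeta_k)$, then
\begin{equation}\label{slice}
\frac{f_{\psi_k}(\zeta_k)}{\zeta_k-1}=\frac{F_1(w_k)}{(w_k)_1}+\la F_T(w_k),v\ra+o(\mu(w_k)).
\end{equation}
When the left-hand side is bounded, it follows that, for large $k$,
\begin{equation}\label{weak}
\mu(w_k)\leq C\big(1+\|F_T(w_k)\|\big).
\end{equation}

The next lemma is where semicompleteness enters. As in \cite{ERS}, we let one point tend to $p$ in a two-point inequality. We keep the tangential term, and then vary the other point.

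\begin{Lem}\label{twopoint}
Let $w_k\to p$ non-tangentially, and suppose that \eqref{weak} holds. Then $\mu(w_k)$ is bounded. Moreover, there are $c_0\in\R$ and $b_0\in\C^{n-1}$ such that
\begin{equation}\label{affine}
\sigma(z)\leq c_0+2\Re\la b_0,v(z)\ra\qquad\text{for all }z\in D.
\end{equation}
\end{Lem}

\begin{proof}
Fix $z\in D$. Let $\psi_k$ be the complex geodesic with $\psi_k(0)=z$ and $\psi_k(s_k)=w_k$, where $0<s_k<1$. By (L2), $\psi_k\to\v_z$ in $C^1(\oD)$. The self-maps $\tr_{\psi_k}\circ\Phi_t\circ\psi_k$ of $\D$ show that $f_{\psi_k}$ is dissipative. At the pair $(0,s_k)$, inequality \eqref{diss} reads
\begin{equation}\label{zeros}
-2\Re f_{\psi_k}(0)\leq-\frac{2\Re f_{\psi_k}(s_k)}{1-s_k^2}.
\end{equation}
The left-hand side tends to $\sigma(z)$.

We use the notation of Lemma \ref{dual}, with $\zeta_k=s_k$ and $v=v(z)$. Since $\varrho(q_k)=0$, we have $\varrho(w_k)=(2+o(1))\tau_k$. The approach being non-tangential, it follows that $\tau_k=(1+o(1))\Re(w_k)_1$, and that $w_k$ and $q_k$ are $O(\tau_k)$. So Lemma \ref{dual} applies. Its first formula gives
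\[
\tau_k\overline v-\overline{(q_k)_T}=2\tau_k\overline v-\overline{(w_k)_T}+o(\tau_k).
\]
Also $1-s_k^2=(2+o(1))\tau_k/\lambda$. Thus \eqref{zeros} becomes
\begin{equation}\label{key}
\sigma(z)\leq c_k+2\Re\la F_T(w_k),v(z)\ra+o\big(1+\mu(w_k)\big),
\end{equation}
where
\[
c_k:=\frac{\Re\big(F_1(w_k)-\la F_T(w_k),(w_k)_T\ra\big)}{\Re(w_k)_1}.
\]
The numbers $c_k$ do not depend on $z$, and by \eqref{weak} they satisfy $|c_k|\leq C(1+\|F_T(w_k)\|)$.

Suppose that, along a subsequence, $\|F_T(w_k)\|\to\infty$ and $F_T(w_k)/\|F_T(w_k)\|\to e$. Dividing \eqref{key} by $\|F_T(w_k)\|$, we get $0\leq C+2\Re\la e,v(z)\ra$ for all $z\in D$. This is impossible, since $v(z)$ takes every value by (L3). So $\mu(w_k)$ is bounded. Passing to a subsequence along which $c_k\to c_0$ and $F_T(w_k)\to b_0$, we obtain \eqref{affine}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Assume (3). Then (2) follows from \eqref{change}. Applying \eqref{slice} with $\psi_k=\v$ we obtain \eqref{quadratic}, and hence (1).

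Conversely, assume (1) or (2). By \eqref{slice} in the first case, and by \eqref{change} in the second, there is a non-tangential sequence satisfying \eqref{weak}. Hence \eqref{affine} holds. By Lemma \ref{onedim}, the limit $A(v):=A(\v^v,p)$ exists and is real for every $v$, and
\begin{equation}\label{Aaffine}
A(v)=\sup_{\v^v(\D)}\sigma\leq c_0+2\Re\la b_0,v\ra.
\end{equation}
The same lemma shows that $f_{\v^v}(\zeta)/(\zeta-1)$ is bounded in each Stolz angle, locally uniformly in $v$.

We claim that $\mu$ is bounded near $p$ in every cone. Write $(\v^v)'(1)=-\lambda(v)(1,v)$. For small $\tau>0$ and $(\xi,v)$ in a compact subset of $\Hr\times\C^{n-1}$, set
\[
\Lambda_\tau(\xi,v)=\Big(\frac{y_1}{\tau},\frac{y_T}{y_1}\Big),\qquad\text{where }y=\v^v\Big(1-\frac{\tau\xi}{\lambda(v)}\Big).
\]
The maps $\Lambda_\tau$ are continuous, and they converge to the identity uniformly on compacta as $\tau\to0$.

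Let $w_k\to p$ non-tangentially, and put $\tau_k=|(w_k)_1|$. Passing to a subsequence, we may assume that the points $((w_k)_1/\tau_k,(w_k)_T/(w_k)_1)$ converge to some $(\xi,v)\in\Hr\times\C^{n-1}$. By Brouwer's theorem, for large $k$ they equal $\Lambda_{\tau_k}(\xi_k,v_k)$, with $(\xi_k,v_k)\to(\xi,v)$. Thus $w_k=\v^{v_k}(\zeta_k)$, where $\zeta_k\to1$ non-tangentially. For $\psi_k=\v^{v_k}$ the left-hand side of \eqref{slice} is bounded, so \eqref{weak} holds. By Lemma \ref{twopoint}, $\mu(w_k)$ is bounded. This proves the claim.

Consequently, the holomorphic maps
\[
P_\tau(\xi,v)=\frac{F_1(\tau\xi,\tau\xi v)}{\tau\xi},\qquad Q_\tau(\xi,v)=F_T(\tau\xi,\tau\xi v)
\]
are defined and uniformly bounded on each compact subset of $\Hr\times\C^{n-1}$ for small $\tau$. Let $(P,Q)$ be their limit along some sequence $\tau_k\to0$. Apply \eqref{slice} with $\psi_k=\v^v$ and $\zeta_k=1-\tau_k\xi/\lambda(v)$. Since $\Lambda_{\tau_k}(\xi,v)\to(\xi,v)$, we get
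\begin{equation}\label{bianalytic}
A(v)=P(\xi,v)+\la Q(\xi,v),v\ra.
\end{equation}
Hence $A$ is real analytic and $\de^2A/\de\overline v_i\de\overline v_j=0$ for all $i,j$. Since $A$ is real, also $\de^2A/\de v_i\de v_j=0$. Therefore
\[
A(v)=a+2\Re\la v,b\ra-\la Mv,v\ra,
\]
with $a\in\R$ and $M$ Hermitian. By \eqref{Aaffine}, $M$ is positive semidefinite.

Differentiating \eqref{bianalytic} in $\overline v$ gives $Q=b-Mv$, and then $P=a+\la v,b\ra$. So the limit does not depend on the sequence $\tau_k$, and $(P_\tau,Q_\tau)$ converges locally uniformly as $\tau\to0$. This is \eqref{expansion}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
At a BRFP, the coefficients have the form $\alpha_t(p)=e^{\beta t}$ by \cite[Proposition 3.3]{BCD}. By Theorem \ref{BPthm}, $p$ is therefore a BRFP if and only if $\sup_D\sigma<\infty$, and in that case $\beta=\sup_D\sigma$. Together with Lemma \ref{onedim}, this shows that (1) implies the conditions of Theorem \ref{main2}. Clearly so do (2) and (3), and we may assume that those conditions hold.

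By \eqref{affine}, $\sigma$ is bounded above on each geodesic through $p$. Lemma \ref{onedim} and \eqref{quadratic} give $\sup_D\sigma=\sup_vA(v)$. This supremum is finite if and only if $b$ is orthogonal to the kernel of $M$, that is, if and only if $b$ lies in the range of $M$. So (1) and (3) are equivalent.

Let $w_k\to p$ non-tangentially, with $(w_k)_T/(w_k)_1\to v_*$. By \eqref{expansion}, $F(w_k)\to0$ if and only if $Mv_*=b$. So (2) and (3) are equivalent. When $Mv_*=b$, we have
\[
A(v)=a+\la v_*,b\ra-\la M(v-v_*),v-v_*\ra.
\]
Hence $\beta=a+\la v_*,b\ra$, and $A(v)=\beta$ exactly when $Mv=b$. Finally, $F_1(w_k)/(w_k)_1\to a+\la v_*,b\ra$ by \eqref{expansion}. Since $F(w_k)\to0$, \eqref{change} turns this into the stated formula for $\beta$.
\end{proof}

\section{The case of the unit ball}

Let $n\geq2$. The map $z_1=(1-x_1)/(1+x_1)$, $z_T=\sqrt2\,x_T/(1+x_1)$ sends $\B^n$ onto the Siegel domain
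\[
S=\{z:\varrho(z):=2\Re z_1-\|z_T\|^2>0\}.
\]
It provides normal coordinates at $p=e_1$. In these coordinates $u$ is a positive multiple of $-\varrho/|z_1|^2$, so that
\begin{equation}\label{sigmaS}
\sigma=2\Re\frac{F_1}{z_1}-\frac{2\Re(F_1-\la F_T,z_T\ra)}{\varrho}.
\end{equation}

\begin{Exa}\label{model}
Let $a\in\R$, let $b\in\C^{n-1}$ and let $M$ be positive semidefinite. Set
\[
F(z)=\Big(az_1+\la z_T,b\ra,\ b+\frac a2z_T-\frac{Mz_T}{z_1}\Big).
\]
This is the sum of the generators of a group of dilations, of a group of Heisenberg translations, and of the semigroup $(z_1,e^{-tM/z_1}z_T)$. Generators form a convex cone by \cite[Theorem 3.5]{BCD}, so $F$ is a generator on $S$. Thus every triple $(a,b,M)$ occurs in \eqref{expansion}.

If $b$ is not in the range of $M$, all the numbers $A(\v,p)$ are finite, but $p$ is not a BRFP. If $b=0$ and $Mv\neq0$, then $p$ is a BRFP. Along the curve $(\tau,\tau^{3/4}v)$, which lies in a Kor\'anyi region, $F$ is unbounded. If moreover we choose $b=Mv$ instead, then $F_1/z_1$ is unbounded along this curve too, while \eqref{expansion} gives no further control outside cones. In particular, the boundedness of $F$ in cones at a BRFP does not extend to Kor\'anyi regions.
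\end{Exa}

We end with the hypotheses considered in \cite{BS}. A function is {\sl $K$-bounded} at $e_1$ if it is bounded in every Kor\'anyi region with vertex $e_1$. For {\sl restricted $K$-limits} we refer to \cite{Ru} and \cite{AR}. The conclusions below were not obtained in \cite{BS}. They are proved in \cite{AR} with exponents smaller than $1/2$, and with the exponent $1/2$ under an additional H\"older condition. As in \cite{AR}, we start from the inequality $\sigma\leq\beta$, but we apply it to a limit of dilates of the generator.

\begin{Thm}\label{halfexp}
Let $G$ be an infinitesimal generator on $\B^n$ such that $G_1/(1-x_1)$ and $G_T/(1-x_1)^{1/2}$ are $K$-bounded at $e_1$. Then, for $j=2,\ldots,n$, the functions
\[
\frac{G_j}{(1-x_1)^{1/2}},\qquad(1-x_1)^{1/2}\frac{\de G_j}{\de x_1},\qquad\frac1{(1-x_1)^{1/2}}\frac{\de G_1}{\de x_j}
\]
have restricted $K$-limit $0$ at $e_1$.
\end{Thm}

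\begin{proof}
The three functions are $K$-bounded by \cite[Theorem 1.2]{BS}. By \v Cirka's theorem \cite[Theorem 8.4.8]{Ru}, it suffices to show that their radial limits vanish.

In the coordinates of $S$, the generator is
\[
F_1=\frac{-2G_1}{(1+x_1)^2},\qquad F_T=\sqrt2\Big(\frac{G_T}{1+x_1}-\frac{x_TG_1}{(1+x_1)^2}\Big).
\]
Thus $F_1=O(|z_1|)$ and $F_T=O(|z_1|^{1/2})$ near $p$ in Kor\'anyi regions. By Theorem \ref{main3}, applied along the radius, $p$ is a BRFP, $b=0$ and $a=\beta=\sup\sigma$.

Put $\Delta_\tau(z)=(\tau z_1,\sqrt\tau z_T)$ and
\[
F^\tau=\big(\tau^{-1}F_1\circ\Delta_\tau,\ \tau^{-1/2}F_T\circ\Delta_\tau\big).
\]
For a compact set $K\subset S$, the sets $\Delta_\tau(K)$ with $0<\tau\leq1$ lie in one Kor\'anyi region. Hence the $F^\tau$ are locally uniformly bounded as $\tau\to0$. Let $H$ be their limit along a sequence $\tau_k\to0$. Then $H_1(\xi,0)=\beta\xi$ on $\Hr$ by \eqref{expansion}. The radial bound on $F_T$ gives
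\begin{equation}\label{growth}
\|H_T(\xi,0)\|\leq C\sqrt\xi\qquad\text{for all }\xi>0.
\end{equation}

The function \eqref{sigmaS} associated with $F^\tau$ is $\sigma\circ\Delta_\tau\leq\beta$. So the one associated with $H$ is at most $\beta$, and it equals $\beta$ on $\{z_T=0\}$. Its derivative with respect to $z_j$, $j\geq2$, must vanish there. This means that, at $(\xi,0)$,
\[
\frac1\xi\frac{\de H_1}{\de z_j}-\frac1{2\Re\xi}\Big(\frac{\de H_1}{\de z_j}-\overline{H_j}\Big)=0,
\qquad\text{that is,}\qquad
\frac1\xi\frac{\de H_1}{\de z_j}=-\overline{\Big(\frac{H_j}{\xi}\Big)}.
\]
One side of the last identity is holomorphic in $\xi$ and the other is antiholomorphic, so both are constant. Letting $\xi\to+\infty$ in \eqref{growth}, we see that the constant is $0$. Hence $H_j$, $\de H_j/\de z_1$ and $\de H_1/\de z_j$ vanish on $\{z_T=0\}$.

This holds for every limit $H$. Evaluating at $(1,0)$, we conclude that
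\[
\tau^{-1/2}F_j(\tau,0),\qquad\tau^{1/2}\frac{\de F_j}{\de z_1}(\tau,0),\qquad\tau^{-1/2}\frac{\de F_1}{\de z_j}(\tau,0)
\]
tend to $0$ as $\tau\to0$. By the formulas relating $F$ and $G$, the three radial limits vanish.
\end{proof}

\end{document}
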